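# Exponential Tails of the Power Spectra of Classical Spin Lattices at All Temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Exponential high-frequency tails have been observed in the magnetization power spectra of classical spin lattices and proposed as a signature of chaos. We prove that they exist. For every nearest-neighbor XYZ Hamiltonian other than the Ising one, and every nonconserved component of the magnetization, the spectral weight above frequency $\omega$ lies between two exponentials in $\omega$. This holds in every dimension and at every nonzero temperature, with constants independent of the lattice size. We obtain matching factorial bounds on all moments and on all products of Lanczos coefficients. Near the Ising limit we determine the decay constant asymptotically: it is $\log(1/\varepsilon)/(2d|J_z|)$, where $\varepsilon$ is the relative strength of the transverse coupling and $d$ is the dimension. The main tool is an inequality that bounds the equilibrium spectrum from below by the spectrum of one periodic trajectory.

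## I. Introduction

An exponential tail of a power spectrum reflects singularities of the motion in complex time, and it has long been associated with deterministic chaos [2,3]. Elsayed, Hess and Fine [1] found such tails numerically for classical spin lattices at infinite temperature, and used higher-order time derivatives to distinguish generic couplings from Ising couplings. They noted that no proof was available and that lower temperatures might behave differently. They also observed that the decay constant hardly changes on the approach to the Ising limit. Exponential tails later became the content of the operator growth hypothesis of Parker *et al.* [4], which predicts linearly growing Lanczos coefficients.

Exponential upper bounds follow from locality [4–6]. Lower bounds are harder, because high derivatives contain factorially many terms of both signs. For quantum spins 1/2 in two or more dimensions, such bounds were proved by Bouch for a special model [7], by Cao for the transverse-field Ising model [8], and by Shiraishi and Tasaki for XY and XYZ models [9]. These proofs count the ways of growing lattice trees. They concern infinite temperature and an infinite subsequence of orders. For quantum Ising chains there are lower bounds with a logarithmic correction [8,10].

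For classical spins, Liu and Müller found exponential tails in the equivalent-neighbor XYZ model, where the total spin moves as an Euler top [11]. Similar tails have been computed for two-spin models, including integrable ones [4,12]. We know of no previous lower bound for short-range classical lattices that is uniform in their size.

Here we prove such a bound at all orders and all nonzero temperatures. The lattice has special periodic trajectories on which the magnetization follows an Euler top. These trajectories have measure zero. However, the $n$th time derivative of the magnetization is a local polynomial, and we show that it cannot be large on one trajectory unless its thermal fluctuations are also large, up to a factor $C^n$. Near the Ising limit, $C$ can be taken close to one, which gives the asymptotic value of the decay constant.

Our statements concern integrated spectral weight. We do not prove that the spectrum has a density. Other limitations are listed in Section VIII.

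Section II defines the model and states the main theorem. Section III constructs the periodic trajectories, and Section IV connects them to equilibrium. Section V proves the theorem and treats individual time series. Section VI deals with the Ising limit, and Section VII with integrable and quantum systems.

## II. Spin lattices and their power spectra

We place unit vectors $\mathbf S_i$ on the $N=L^d$ sites of $(\mathbb Z/L\mathbb Z)^d$, with $d\ge1$. The Hamiltonian and the equations of motion are

$$
H=\sum_{\langle ij\rangle}\mathbf S_i\cdot J\mathbf S_j,\qquad
\dot{\mathbf S}_i=\mathbf S_i\times\mathbf h_i,\qquad
\mathbf h_i=J\sum_{j\sim i}\mathbf S_j, \tag{1}
$$

where $J=\mathrm{diag}(J_x,J_y,J_z)$. We normalize $\max_\alpha|J_\alpha|=1$, so that $|\mathbf h_i|\le2d$. The second largest of the three numbers $|J_\alpha|$ is denoted by $\varepsilon$. The Ising case is $\varepsilon=0$.

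Throughout, $L\ge4$ is even, and $L\ge6$ if all three $|J_\alpha|$ are equal. Distances and connectedness refer to the nearest-neighbor graph.

The time derivative of an observable is given by

$$
D=\sum_iD_i,\qquad D_i=(\mathbf S_i\times\mathbf h_i)\cdot\nabla_i .
$$

Each application of $D$ raises the degree of a monomial by one and adds at most one neighboring site. Hence $D^nS_j^\alpha$ is a sum of monomials of degree $n+1$, each supported on a connected set of at most $n+1$ sites containing $j$.

Let $\langle\cdot\rangle$ be the Gibbs average at inverse temperature $\beta\in\mathbb R$, and let $M_x=\sum_iS_i^x$. The power spectrum is the even positive measure $\rho$ defined by

$$
N^{-1}\langle M_x(t)M_x\rangle=\int e^{i\omega t}\,d\rho(\omega).
$$

For any polynomial $p$,

$$
\|p\|^2\equiv\int|p|^2d\rho=N^{-1}\big\langle|p(-iD)M_x|^2\big\rangle. \tag{2}
$$

We write $\mu_{2n}=\|\omega^n\|^2$ for the moments and $T(\omega)=\rho(\{|\omega'|\ge\omega\})$ for the tail. The Lanczos coefficients $b_n$ are the recurrence coefficients of the orthonormal polynomials of $\rho$. They satisfy

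$$
\Delta_n\equiv\sqrt{\mu_0}\,b_1\cdots b_n=\min\{\|p\|:\ p\text{ monic of degree }n\}.
$$

Two cases are elementary. If $J_y=J_z$, then $M_x$ is conserved. If $\varepsilon=0$, every spin precesses in a constant field, so $\rho$ is supported in $[-2d,2d]$. The following theorem covers all other cases.

**Theorem 1.** *Let $J_y\ne J_z$ and $\varepsilon>0$, and fix any positive $\gamma_-$ smaller than*

$$
\gamma_*=\frac{\operatorname{arsinh}(\varepsilon^{-1/2})}{d\sqrt{1+\varepsilon}}. \tag{3}
$$

*For every $\beta\in\mathbb R$ there are positive constants $c,C,\gamma_+,\omega_0$, independent of $L$, such that*

$$
c^n\,n!\le\Delta_n\le\sqrt{\mu_{2n}}\le C^n\,n!\qquad\text{for all }n\ge1, \tag{4}
$$

$$
e^{-\gamma_+\omega}\le T(\omega)\le e^{-\gamma_-\omega}\qquad\text{for all }\omega\ge\omega_0. \tag{5}
$$

The moment bounds are uniform in $L$, so they hold for every limit point of the measures $\omega^2d\rho$ as $L\to\infty$. We derive (5) from moment bounds alone, so it too holds in the thermodynamic limit.

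## III. Periodic trajectories

We assume the hypotheses of Theorem 1 from now on.

### A. Reduction to an Euler top

Consider configurations $\mathbf S_j=\mathcal R_j\mathbf s$, where $\mathcal R_j$ is the rotation about the $x$ axis through a fixed angle $\varphi_j$. Suppose that the matrix

$$
I=\sum_{j\sim i}\mathcal R_i^{-1}J\mathcal R_j
$$

does not depend on $i$. Then every solution of Euler's equation $\dot{\mathbf s}=\mathbf s\times I\mathbf s$ gives a solution of (1) with $M_x=Ns_x$. We need $I$ to be diagonal with three distinct entries, and we use one of three choices.

(i) Take $\varphi_j=0$. Then $I=2d\,\mathrm{diag}(J_x,J_y,J_z)$.

(ii) Take $\varphi_j=0$ on the even sublattice and $\varphi_j=\pi$ on the odd one. Then $I=2d\,\mathrm{diag}(J_x,-J_y,-J_z)$.

Since $J_y\neq J_z$, both choices fail only if $J_x$ and $-J_x$ both belong to $\{J_y,J_z\}$. For $J_x=0$, this is the excluded Ising case. Otherwise it means that $J_y=-J_z$ and $|J_x|=|J_y|=1$, which requires the third choice.

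(iii) Take $\varphi_j=(-1)^{j_1+\dots+j_d}\,qj_1$, with $q=2\pi\lfloor L/6\rfloor/L\in(\pi/6,\pi/3]$.

In this case $J$ acts on the $yz$ plane as a reflection. Therefore $\mathcal R_i^{-1}J\mathcal R_j$ acts there as $J$ followed by a rotation through $-(\varphi_i+\varphi_j)$. This angle is $+q$ and $-q$ for the two neighbors in the first direction, and zero for the others. Thus

$$
I=\mathrm{diag}(2dJ_x,\;gJ_y,\;-gJ_y),\qquad g=2d-2+2\cos q .
$$

Since $2d-1\le g\le2d-2+\sqrt3$, the entries are distinct, with gaps bounded below uniformly in $L$.

### B. Harmonics of the top

Label the axes $1,2,3$ so that $I_2$ is the middle entry, and put $I_{ab}=|I_a-I_b|$. For a suitable sign, Euler's equation has the classical solution

$$
\mathbf s=\big(a_1\,\mathrm{cn}(\nu t,k),\ \pm a_2\,\mathrm{sn}(\nu t,k),\ a_3\,\mathrm{dn}(\nu t,k)\big),
$$

where

$$
a_1^2+a_3^2=1,\quad a_2^2=a_1^2\frac{I_{31}}{I_{32}},\quad
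\nu^2=a_3^2I_{31}I_{32},\quad k^2=\frac{a_1^2I_{21}}{a_3^2I_{32}} . \tag{6}
$$

Any modulus $k\in(0,1)$ can be obtained with positive $a_1,a_2,a_3,\nu$. Let $K$ and $K'$ be the complete elliptic integrals, and set

$$
\delta=\pi\nu/K,\qquad \tau=K'/\nu .
$$

The Fourier series of the three functions are standard [14]. At frequency $\Omega>0$, the coefficients of cn, sn and dn have the respective moduli

$$
\frac{\pi}{2Kk\cosh\tau\Omega},\qquad \frac{\pi}{2Kk\sinh\tau\Omega},\qquad \frac{\pi}{2K\cosh\tau\Omega}.
$$

The frequencies are $(r+\frac12)\delta$ for cn and sn, and $(r+1)\delta$ for dn, with $r=0,1,\dots$

Whichever label the $x$ axis carries, the Fourier coefficients $\hat s_x$ of $M_x/N$ therefore satisfy

$$
|\hat s_x(\Omega_r)|\ge a\,e^{-\tau\Omega_r},\qquad \Omega_r=\Omega_0+r\delta,\quad 0<\Omega_0\le\delta, \tag{7}
$$

with $a=\pi\min(a_1,a_2,a_3)/(2K)$.

The role of the Euler top goes back to Ref. [11], and uniform periodic trajectories of short-range spin chains are studied in Ref. [13]. The new step is to make such trajectories control the equilibrium spectrum.

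## IV. From one trajectory to thermal equilibrium

For a function $F$, a set of sites $X$ and a configuration $\sigma$, let $\mathrm{osc}_XF(\sigma)$ be the supremum of $|F(u)-F(u')|$ over configurations $u,u'$ that agree with $\sigma$ outside $X$. Let

$$
[F]=\max_i\sup_\sigma\mathrm{osc}_{\{i\}}F(\sigma)
$$

be the largest change of $F$ caused by moving one spin. Moving the spins one at a time shows that $\mathrm{osc}_XF\le|X|\,[F]$.

In particular, $|F(u(t))-F(u(0))|\le N[F]$ along any trajectory $u(t)$. Taking the Fourier coefficient at $\Omega_r$ along the trajectory of Section III, we obtain

$$
a\,e^{-\tau\Omega_r}\,|p(\Omega_r)|\le\big[\,p(-iD)M_x\,\big]. \tag{8}
$$

It remains to bound the right-hand side by a thermal average. Call a function *$m$-local* if it is a sum of terms, each depending only on the spins of a connected set of at most $m$ sites.

**Proposition.** *Let $n\ge1$ and $1\le m\le n+1$. Let $F$ be a translation-invariant, $(n+1)$-local polynomial of degree at most $n+1$. Suppose that $F=F'+F''$, where $F'$ is an $m$-local polynomial. With $Q=\binom{n+1+3m}{3m}$,*

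$$
[F]\le(12d^2)^m\left\{2e^{2d|\beta|m}\sqrt{Q\,(4n+1)^d\,\frac{\langle|F|^2\rangle}{N}}+(m+1)[F'']\right\}. \tag{9}
$$

The proof combines Möbius inversion, a Nikolskii-type inequality and the standard device of conditioning on separated blocks.

*Proof. Step 1: expansion around an arbitrary configuration.* Let $u,u'$ differ only at site $i$. For a configuration $v$ of the other spins, put

$$
G(v)=F'(u_i,v)-F'(u_i',v).
$$

Fix any $\sigma$, and let $\sigma^Z$ equal $u$ on $Z$ and $\sigma$ elsewhere. Möbius inversion gives

$$
F'(u)-F'(u')=\sum_{Y\not\ni i}G_Y,\qquad G_Y=\sum_{Z\subset Y}(-1)^{|Y\setminus Z|}G(\sigma^Z).
$$

A term of $F'$ contributes to $G_Y$ only if its support contains $Y\cup\{i\}$. So $G_Y=0$ unless $Y\cup\{i\}$ lies in a connected set $X$ with $|X|\le m$. In that case $|G_Y|\le2^{|Y|}\mathrm{osc}_XF'(\sigma)$. Summing over $Y\subset X\setminus\{i\}$ and then over $X$,

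$$
|F'(u)-F'(u')|\le3^m\sum_X\big(\mathrm{osc}_XF(\sigma)+m[F'']\big). \tag{10}
$$

The sum runs over connected sets $X\ni i$ with $|X|\le m$. Each such set of size $s$ is the range of a walk of $2(s-1)$ steps from $i$, obtained by traversing a spanning tree. Hence the sum has at most $(4d^2)^m$ terms.

*Step 2: oscillation and conditional variance.* Fix the spins outside $X$. Then $F$ belongs to the space of polynomials of degree at most $n+1$ on $(S^2)^X$, whose dimension is at most $Q$.

Let $\{e_b\}$ be an orthonormal basis of this space for the uniform probability measure. The function $\sum_b|e_b|^2$ is invariant under independent rotations of the spins, so it is constant and equals the dimension. By the Cauchy–Schwarz inequality, $\sup|f|^2\le Q\int|f|^2$ for every $f$ in the space.

At most $2dm$ bonds touch $X$. The conditional Gibbs distribution on $X$ therefore has density at least $e^{-4d|\beta|m}$ with respect to the uniform one. Taking $f$ to be $F$ minus its conditional mean,

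$$
\big(\mathrm{osc}_XF(\sigma)\big)^2\le4Q\,e^{4d|\beta|m}\operatorname{Var}(F\mid\sigma_{X^c}). \tag{11}
$$

*Step 3: many copies of $X$.* Choose a maximal set $A$ of lattice vectors with pairwise distances greater than $2n$. The balls of radius $2n$ around these vectors cover the lattice, so $|A|\ge N/(4n+1)^d$.

The diameter of $X$ is at most $n$. Its translates $X+y$, $y\in A$, are thus more than $n$ apart, and no bond or term of $F$ meets two of them. Condition on all spins outside their union. The blocks become independent, and $F$ becomes a sum of functions of single blocks. Its conditional variance is therefore

$$
\sum_{y\in A}\operatorname{Var}(F\mid\sigma_{(X+y)^c}).
$$

The mean of this sum is at most $\langle|F|^2\rangle$. By translation invariance, all its terms have the same mean. Hence

$$
\big\langle\operatorname{Var}(F\mid\sigma_{X^c})\big\rangle\le(4n+1)^d\,\langle|F|^2\rangle/N. \tag{12}
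$$

The left-hand side of (10) does not depend on $\sigma$. Average (10) over the Gibbs distribution of $\sigma$, and apply (11), (12) and the Cauchy–Schwarz inequality. Together with $[F]\le[F']+[F'']$, this gives (9). ∎

No decay of correlations was used, which is why phase transitions do not affect the argument.

## V. Higher-order derivatives and spectral tails

### A. Lower bound

Let $p$ be monic of degree $n\ge1$. Apply the Proposition to $F=p(-iD)M_x$, with $m=n+1$ and $F''=0$. Since $Q\le16^{n+1}$, Eqs. (2), (8) and (9) give

$$
a\,e^{-\tau\Omega_r}|p(\Omega_r)|\le B^n\|p\|,
$$

where $B$ depends only on $d$ and $\beta$.

The $n$th finite difference of $p$ is

$$
\sum_{r=0}^n(-1)^{n-r}\binom nr p(\Omega_r)=n!\,\delta^n .
$$

Hence $|p(\Omega_r)|\ge n!(\delta/2)^n$ for some $r\le n$. Choose the trajectory with $k^2=1/2$, for which $\tau\delta=\pi$. Then

$$
\|p\|\ge a\,e^{-\pi(n+1)}\left(\frac{\delta}{2B}\right)^n n! .
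$$

By Section III A and Eq. (6), $a$ and $\delta$ are bounded below uniformly in $L$. This proves the first inequality in (4). The second follows by taking $p=\omega^n$.

### B. Upper bound

We first bound the derivatives of single spins. For this step, relabel the axes cyclically so that $|J_z|=1$. In terms of $S^\pm=S^x\pm iS^y$ and $h^\pm=h^x\pm ih^y$,

$$
\dot S^\pm=\mp i\,(S^\pm h^z-S^zh^\pm),\qquad \dot S^z=\frac{S^-h^+-S^+h^-}{2i}.
$$

The field $h_i^\pm$ is a linear combination of the neighboring $S_j^+$ and $S_j^-$. The absolute values of its coefficients sum to $d(|J_x+J_y|+|J_x-J_y|)=2d\varepsilon$.

By induction on the order, the Taylor coefficients of $S_j^\pm(t)$ and $S_j^z(t)$ are bounded in modulus by those of $U$ and $W$, respectively, where

$$
\dot U=2d(1+\varepsilon)UW,\qquad \dot W=2d\varepsilon U^2,\qquad U(0)=W(0)=1 .
$$

With $\xi=2d\sqrt{1+\varepsilon}\,(\gamma_*/2-t)$, the solution is

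$$
U=\frac1{\sqrt\varepsilon\,\sinh\xi},\qquad W=\frac{\coth\xi}{\sqrt{1+\varepsilon}} .
$$

Its radius of convergence is $\gamma_*/2$. For each $0<t_0<\gamma_*/2$ there is therefore a constant $A_0$, independent of $L$, such that

$$
\sup|D^nS_j^\alpha|\le A_0\,n!\,t_0^{-n}\qquad\text{for all }n,j,\alpha. \tag{13}
$$

Now write $D^nM_x=\sum_ig_i$, with $g_i=D_iD^{n-1}M_x$. The operator $D_i$ generates a rotation of $\mathbf S_i$ about $\mathbf h_i$, and this rotation preserves the conditional Gibbs distribution of $\mathbf S_i$. Hence $g_i$ has zero mean given all the other spins. Moreover, $g_j$ depends only on spins within distance $n$ of $j$. It follows that $\langle g_ig_j\rangle=0$ whenever $i$ and $j$ are more than $n$ apart, and so

$$
\mu_{2n}\le(2n+1)^d\max_i\sup|g_i|^2 .
$$

Along this rotation, $D^{n-1}S_j^x$ is a trigonometric polynomial of degree at most $n$ in the angle. Bernstein's inequality gives

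$$
|D_iD^{n-1}S_j^x|\le2dn\sup|D^{n-1}S_j^x| .
$$

At most $(2n+1)^d$ sites $j$ contribute to $g_i$. Using (13),

$$
\mu_{2n}\le(2n+1)^{3d}(2dA_0t_0)^2\,(n!)^2\,t_0^{-2n}.
$$

This completes the proof of (4).

Recall that $4^n(n!)^2/(2n+1)\le(2n)!\le4^n(n!)^2$. For every $0<\gamma_1<\gamma_*$, we thus have

$$
\mu_{2n}\le(2n)!/\gamma_1^{2n} \tag{14}
$$

for all large $n$, uniformly in $L$ and $\beta$. The lower bound in (4) gives $\mu_{2n}\ge(2n)!/(2/c)^{2n}$. The Lemma of Appendix A turns these two bounds into (5), and Theorem 1 is proved. ∎

### C. Derivative ratios and Lanczos coefficients

One of the diagnostics of Ref. [1] is the ratio $R_n=(\mu_{2n}/\mu_{2n-2})^{1/2}$ of the root-mean-square values of successive derivatives. By the Cauchy–Schwarz inequality, $R_n$ is nondecreasing. Hence

$$
R_n^{\,n-1}\ge(\mu_{2n}/\mu_2)^{1/2},\qquad R_n^{\,n}\le(\mu_{4n}/\mu_{2n})^{1/2}.
$$

Equation (4) then gives $c'n\le R_n\le C'n$ for all $n\ge2$, with positive constants independent of $L$. In the Ising case, $R_n\le2d$. This proves the distinction observed in Ref. [1].

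At $\beta=0$ we can also control individual Lanczos coefficients. Let $O_n$ be the normalized Lanczos vectors. They are polynomials of degree at most $n+1$ in the spins, and $b_n=|\langle\overline{O_n}\,DO_{n-1}\rangle|$.

Let $l_i$ be the operator that multiplies a spherical harmonic of spin $i$ by its degree. With the other spins fixed, $D_i$ preserves the harmonics of degree $l$ and has norm at most $2dl$ on them. Also, $\sum_il_i\le n+1$ on polynomials of degree at most $n+1$. Therefore

$$
b_n\le2d\sum_i\|l_i^{1/2}O_n\|_{L^2}\|l_i^{1/2}O_{n-1}\|_{L^2}\le2d\sqrt{n(n+1)}\le3dn .
$$

Since $\mu_0=1/3$, Eq. (4) gives

$$
\sum_{r\le n}\log(3dr/b_r)\le n\log(3d/c),
$$

and every term is nonnegative. For $0<\eta<1$, the fraction of indices $r\le n$ with $b_r<\eta r$ is thus at most $\log(3d/c)/\log(3d/\eta)$. So $b_r$ lies between two linear functions of $r$, outside a set of indices of arbitrarily small density.

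### D. Individual time series

Reference [1] works with single trajectories. Fix $L$, and let $\mu_{2n}(u)$ be the time average of $(D^nM_x)^2/N$ along the trajectory starting at $u$. By Birkhoff's theorem, these averages exist for almost every $u$. They are the moments of the power spectrum $\rho_u$ of that time series.

**Corollary.** *For almost every $u$, the integral $\int e^{\gamma|\omega|}d\rho_u$ converges for $\gamma<\gamma_*$ and diverges for some finite $\gamma$.*

No ergodicity is assumed.

*Proof.* Convergence follows from (13). For divergence, consider the invariant sets

$$
E_n(\eta)=\{u:\ \mu_{2n}(u)\le\eta^{2n}(n!)^2\}.
$$

Fix $v>0$, and suppose that $E_n(\eta)$ has uniform measure at least $2v$. By invariance, the mean of $(D^nM_x)^2/N$ over this set equals the mean of $\mu_{2n}(u)$. Chebyshev's inequality gives $|D^nM_x|\le\sqrt{2N}\,\eta^nn!$ on a set of measure at least $v$. By Appendix B,

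$$
\sup|D^nM_x|\le B_v^{\,n+1}\sqrt{2N}\,\eta^nn! .
$$

For $\eta<c/B_v$ and large $n$, this contradicts (4). For such $\eta$, the measure of $E_n(\eta)$ is therefore eventually below $2v$.

If all exponential moments of $\rho_u$ are finite, then $u\in E_n(\eta)$ for all large $n$. By Fatou's lemma, these $u$ have measure at most $2v$. Since $v$ is arbitrary, they have measure zero. ∎

## VI. Approach to the Ising limit

Let $|J_z|=1$, so that $\varepsilon=\max(|J_x|,|J_y|)$. Put

$$
\ell=\log(1/\varepsilon),\qquad \gamma_0=\frac{\ell}{2d}.
$$

**Theorem 2.** *For every $d$ and $\beta$ there are $\varepsilon_0,C>0$ with the following property. If $0<\varepsilon<\varepsilon_0$, then for all $n$ and $\omega$ above thresholds independent of $L$,*

$$
\frac{(2n)!}{(\gamma_0+C\log^2\ell)^{2n}}\le\mu_{2n}\le\frac{(2n)!}{\gamma_0^{2n}}, \tag{15}
$$

$$
\gamma_0\le-\frac{\log T(\omega)}{\omega}\le\gamma_0+C\sqrt\ell\,\log\ell . \tag{16}
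$$

*Proof.* By (3), $\gamma_*=(\ell+2\log2+o(1))/(2d)$ as $\varepsilon\to0$, and this exceeds $\gamma_0$. The upper bounds on $\mu_{2n}$ and $T$ follow from (14) and (5). The lower bounds take three steps.

*Step 1: an asymptotically optimal trajectory.* Of the choices (i) and (ii) in Section III A, take one for which

$$
|I_x-I_y|=2d(|J_x|+|J_y|)\in[2d\varepsilon,4d\varepsilon].
$$

Let axis 3 be the $z$ axis, and set $a_1^2=1/\ell$. Equation (6) gives $\nu=2d\,(1+O(1/\ell))$ and shows that $k^2$ is of order $\varepsilon/\ell$. Since $K'=\log(4/k)+o(1)$ as $k\to0$,

$$
2\tau=\gamma_0+O(\log\ell). \tag{17}
$$

Put $F=D^nM_x$. Some $\Omega_r$ lies in $[n/\tau,\,n/\tau+\delta]$, so (8) yields

$$
[F]\ge a\,e^{-\tau\delta}\left(\frac n{e\tau}\right)^n\ge\frac{a\,e^{-\tau\delta}}{e\sqrt n}\,\frac{n!}{\tau^n}. \tag{18}
$$

The numbers $a,\delta,\tau$ do not depend on $L$.

*Step 2: the relevant terms involve few sites.* Write $D=D^{(0)}+D^{(1)}$, where $D^{(0)}$ contains $J_z$ and $D^{(1)}$ contains $J_x$ and $J_y$. Expand $D^n$ into $2^n$ ordered products. Set

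$$
\theta=\frac{2\log\ell}{\ell},\qquad w=\lfloor\theta n\rfloor .
$$

Let $F'$ collect the products with at most $w$ factors $D^{(1)}$, and let $F''$ collect the rest.

To each monomial generated from $S_j^x$ we attach a connected set $Y\ni j$ with two properties. All $x$ and $y$ factors of the monomial sit in $Y$, and all its factors sit in $Y$ or next to it. We start with $Y=\{j\}$.

The operator $D^{(0)}$ acts only on $x$ and $y$ factors and adds a $z$ factor on a neighboring site, so $Y$ need not change. When $D^{(1)}$ acts through a bond, it suffices to add the two ends of that bond to $Y$, which keeps $Y$ connected.

Every monomial of $F'$ is therefore supported in a connected set of at most $(2d+1)(2w+1)$ sites. For $n\ge1/\theta$, it follows that $F'$ is $m$-local with

$$
m=\lfloor\theta'n\rfloor,\qquad\theta'=3(2d+1)\theta .
$$

We take $\varepsilon_0$ small enough that $\theta'<1$.

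On a polynomial of degree $s$, the operators $D^{(0)}$ and $D^{(1)}$ multiply the sum of the absolute values of the coefficients by at most $2ds$ and $4d\varepsilon s$, respectively. The part of $F''$ generated from $S_j^x$ is thus bounded by $(8d)^n\varepsilon^{w+1}n!$. It depends only on spins within distance $n$ of $j$. Since $\varepsilon^{w+1}\le\ell^{-2n}$,

$$
[F'']\le2(2n+1)^d\,(8d/\ell^2)^n\,n! . \tag{19}
$$

*Step 3: comparison with equilibrium.* Insert (18) and (19) into (9). The term containing $[F'']$ is at most a polynomial in $n$ times $(96d^3/\ell^2)^n\,n!$. By (17), $96d^3/\ell^2\le1/(2\tau)$ for small $\varepsilon$. For large $n$, this term is therefore less than half of the right-hand side of (18).

In the other term,

$$
Q\le\left(\frac{e(n+1+3m)}{3m}\right)^{3m}\le(5/\theta')^{3\theta'n}.
$$

Consequently,

$$
(12d^2)^m\,e^{2d|\beta|m}\sqrt Q\le\exp\!\left(C_1n\,\frac{\log^2\ell}{\ell}\right),
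$$

where $C_1>0$ depends only on $d$ and $\beta$. The remaining factors are polynomial in $n$ and can be absorbed by doubling $C_1$. For large $n$, we obtain

$$
\sqrt{\mu_{2n}}\ge\frac{n!}{\tau^n}\exp\!\left(-2C_1n\,\frac{\log^2\ell}{\ell}\right).
$$

Together with (17) and $(2n)!\le4^n(n!)^2$, this proves (15).

Finally, apply the Lemma of Appendix A with $\gamma_1=\gamma_0$ and $\gamma_2/\gamma_1=1+O(\ell^{-1}\log^2\ell)$. After enlarging $C$, it gives the remaining inequality in (16). ∎

With units restored, the decay constant is

$$
\gamma\sim\frac{\log(1/\varepsilon)}{2d\,|J_z|}\qquad(\varepsilon\to0).
$$

The leading term does not depend on the temperature or on the ratio $J_x/J_y$.

The near constancy of $\gamma$ reported in Ref. [1] therefore cannot persist in the asymptotic tail. However, $\gamma$ diverges only logarithmically, while the largest Lyapunov exponent is found numerically to vanish as a power law [16]. This accords with the observation that the exponent can change by orders of magnitude with little visible change in the slope. We do not claim that the simulated frequencies lie above the thresholds of Theorem 2.

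## VII. Integrable clusters and quantum chains

The proofs use no instability of the dynamics, and the theorems cover an integrable system. For the four-site ring with $J=\mathrm{diag}(1,1,0)$,

$$
H=(\mathbf S_1+\mathbf S_3)\cdot J(\mathbf S_2+\mathbf S_4).
$$

This system has four degrees of freedom and four commuting integrals: $|\mathbf S_1+\mathbf S_3|^2$, $|\mathbf S_2+\mathbf S_4|^2$, $M_z$ and $H$. Nevertheless, Theorem 1 and the Corollary apply to it. Within the family (1), an exponential tail thus certifies non-Ising couplings, but does not by itself certify chaos. This agrees with the two-spin results of Ref. [12].

Finite-range quantum spin chains have correlation functions that are entire in time [17]. Their tails decay faster than any exponential, which forces a logarithmic correction in the operator growth hypothesis [4]. Equation (4) with $d=1$ shows that classical chains have no such correction.

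## VIII. Concluding remarks

We have classified the high-frequency behavior of $M_x$ for all Hamiltonians (1) on the lattices considered. Either $M_x$ is conserved, or the coupling is of Ising type and the spectrum is bounded, or the tail lies between two exponentials. The classification is the same in every dimension and at every nonzero temperature, including critical points and ordered phases. It therefore excludes the nonexponential low-temperature tails considered possible in Ref. [1], in the sense of Eq. (5).

Three questions remain open. For fixed couplings, we have not shown that $-\omega^{-1}\log T(\omega)$ converges; our upper and lower rates agree only to leading order as $\varepsilon\to0$. We have not shown that $b_n/n$ converges, as the strongest form of the operator growth hypothesis would require. Finally, pointwise bounds on a spectral density would need information about long-time dynamics that the present method does not supply.

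## Appendix A: From moments to tails

**Lemma.** *Let $0<\gamma_1<\gamma_2$ and $\kappa=\gamma_2/\gamma_1$. Suppose that*

$$
(2n)!/\gamma_2^{2n}\le\mu_{2n}\le(2n)!/\gamma_1^{2n}\qquad\text{for all }n\ge n_0 .
$$

*Choose $0<x_-<1<x_+$ such that $x_\pm e^{1-x_\pm}<1/\kappa$. Then, as $\omega\to\infty$,*

$$
\gamma_1-o(1)\le-\frac{\log T(\omega)}\omega\le\gamma_1\,\frac{1+\log(\kappa x_+)}{x_-}+o(1).
$$

*The error terms depend only on $\gamma_1,\gamma_2,n_0$ and $x_\pm$. For $\kappa$ close to $1$, one may take $x_\pm=1\pm2\sqrt{\kappa-1}$. The upper rate is then $\gamma_1\big(1+O(\sqrt{\kappa-1})\big)$.*

*Proof.* The first inequality follows from $T(\omega)\le\mu_{2n}/\omega^{2n}$ with $n=\lfloor\gamma_1\omega/2\rfloor$, by Stirling's formula.

For the second, put $\omega_\pm=2nx_\pm/\gamma_1$ and $n_\pm=\lfloor x_\pm n\rfloor$, so that $n_-\le n\le n_+$. The contributions to $\mu_{2n}$ from $|\omega|>\omega_+$ and from $|\omega|<\omega_-$ are, respectively, at most

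$$
\omega_\pm^{2n-2n_\pm}\mu_{2n_\pm}\le n^{O(1)}\left(\frac{2n}{e\gamma_1}\right)^{2n}\big(x_\pm e^{1-x_\pm}\big)^{2n}.
$$

On the other hand, $\mu_{2n}\ge(2n/e\gamma_1)^{2n}\kappa^{-2n}$. For large $n$, at least half of $\mu_{2n}$ therefore comes from $\omega_-\le|\omega|\le\omega_+$. Hence

$$
T(\omega_-)\ge\frac{\mu_{2n}}{2\omega_+^{2n}}\ge\tfrac12(e\kappa x_+)^{-2n}.
$$

Given $\omega$, take $n=\lceil\gamma_1\omega/(2x_-)\rceil$, so that $T(\omega)\ge T(\omega_-)$. This proves the second inequality.

The last assertion follows from $\log(xe^{1-x})=-\frac12(x-1)^2+O(|x-1|^3)$. ∎

## Appendix B: Polynomials on sets of positive measure

We use the inequality of Brudnyi and Ganzburg [15]. If $V\subset\mathbb R^s$ is a convex body, $E\subset V$ has positive Lebesgue measure, and $f$ is a real polynomial of degree at most $r$, then

$$
\sup_V|f|\le\big(4s|V|/|E|\big)^r\sup_E|f| .
$$

Let $P$ be a real polynomial of degree at most $r$ on $(S^2)^N$, and let $E$ have uniform measure at least $v$. Choose stereographic coordinates $y_i\in\mathbb R^2$ whose origin is a maximum point of $|P|$. Then

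$$
f=P\prod_i(1+|y_i|^2)^r
$$

is a polynomial on $\mathbb R^{2N}$ of degree at most $2Nr$, and $|f(0)|=\sup|P|$.

Take a ball $V$ about the origin, of radius $R=R(N,v)$, whose complement has uniform measure at most $v/2$. The uniform measure has bounded density in these coordinates. The Lebesgue measure of $E\cap V$ is therefore bounded below in terms of $N$ and $v$. On $V$, we have $|f|\le(1+R^2)^{Nr}|P|$.

Applying the inequality above to $f$ and $E\cap V$ gives

$$
\sup|P|\le B_v^{\,r}\sup_E|P|,
$$

where $B_v$ depends only on $N$ and $v$.
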